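\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ito}{\int_0^T\!\!\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\fe}{f_\eps}
\newcommand{\Je}{J_\eps}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Chemorepulsion in high dimensions:\\ Global solvability and eventual smoothness}
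\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The fully parabolic chemorepulsion system
\[
 \left\{\begin{array}{l}
 u_t=\Delta u+\na\cdot(u\na v),\\[1mm]
 v_t=\Delta v-v+u
 \end{array}\right.
\]
is studied in smoothly bounded domains of $\R^n$ for arbitrary data of finite energy.
Global renormalized solutions satisfying the energy inequality are constructed for every $n$, and they are shown to be weak solutions with integrable flux if $n\le 6$. In every dimension, each such renormalized solution is classical after a finite time and approaches a constant exponentially fast.
Existence was previously known for $n\le4$, and eventual smoothness for $n\le 3$.
\end{abstract}

\section{Introduction}

Cells that retreat from a substance of their own making appear in several biological models, for instance in descriptions of microglia in Alzheimer's disease (\cite{luca}). The simplest system for this mechanism is the repulsive Keller--Segel problem
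\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u+\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-v+u, & x\in\Om,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
 \end{array}\right.
\end{equation}
where $\Om\subset\R^n$ is a bounded domain with smooth boundary. Let us write
\[
 \mu:=\frac1{|\Om|}\io u_0
 \qquad\mbox{and}\qquad
 h(a|b):=a\ln\frac ab-a+b\quad\mbox{for $a\ge0$, $b>0$.}
\]
Smooth solutions of \eqref{0} then satisfy $\F'+\D=0$, where
\begin{equation}\label{FD}
 \F:=\io h(u|\mu)+\frac12\io|\na v|^2
 \quad\mbox{and}\quad
 \D:=4\io|\na\sqrt u|^2+\io|\Delta v|^2+\io|\na v|^2 .
\end{equation}

Although this energy is nonnegative, the large-data theory built on it has been confined to low dimensions. Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM} obtained global classical solutions for $n=2$ and global weak solutions for $n\in\{3,4\}$. Whether solutions stay smooth when $n=3$ is open; see \cite{CFHS} for conditional results. For $n\ge5$ there are global existence theorems for variants with weakened repulsion (\cite{tao}) or enhanced diffusion (\cite{freitag}), but we know of none for \eqref{0} itself with large data. The obstacle is the flux. The energy identity places $u$ in $L^{(n+2)/n}$ and $\na v$ in $L^{2(n+2)/n}$ with respect to space and time, and this makes $u\na v$ integrable only if $n\le4$.

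A second dimensional barrier concerns regularity for large times. Convergence to constants was already established in \cite{CLM}, and Jiang \cite{jiang} proved eventual smoothness of weak solutions for $n=3$; a recent extension to a three-dimensional haptotaxis model is given in \cite{chenxiang}. The usual route to such a result is to wait until $\D$ is small and then to apply a small-data theorem. Under the scaling $(u,v)\mapsto(\lambda^2u,v)(\lambda x,\lambda^2t)$, however, the leading part of $\D$ is multiplied by $\lambda^{4-n}$, so that it controls no critical norm when $n\ge5$. To our knowledge, eventual smoothness has not been obtained for any $n\ge4$.

This paper removes the second barrier completely. It also provides renormalized solutions in all dimensions, and moves the limit for weak solvability from $n=4$ to $n=6$.

For the flux we use an idea of Lankeit and Winkler \cite{LW}. In a system with signal consumption, they estimated $u\na v$ through a product of $u$ and $|\na v|^2$ that is dissipated by the functional $\io|\na v|^2/v$; for earlier uses of this functional see \cite{win12} and \cite{lankeit}. For \eqref{0} we find in every dimension that
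\begin{equation}\label{mixed}
 \iio \frac{u|\na v|^2}{(1+v)^2}<\infty .
\end{equation}
Unlike a consumed signal, our $v$ is not known to be bounded, so \eqref{mixed} has to be paired with a bound for $\int\!\!\int uv^2$. The second equation supplies one as long as $W^{1,2}(\Om)\hookrightarrow L^3(\Om)$. When $n=6$ the flux might still concentrate. An argument in the manner of Lions \cite{lions} confines the resulting defect to countably many points in space, and there the equation forces it to vanish.

Eventual smoothness is derived from a weak-strong stability estimate, which relies on the truncation of relative entropies introduced by Fischer (\cite{fischer17}; see also \cite{chenjuengel}). Suppose that our solution is at distance $\delta$ from a smooth one, measured by relative energy and dissipation. Adding a mollification of the difference to the latter changes it by $O(\delta^{1/4})$ in a strong norm, and lowers the relative energy to $O(\delta^{(n+5)/(n+4)})$. We restart the smooth solution from the corrected state and repeat this infinitely often within a short time. The dimension enters only through the size of the superlinear gain. For the Navier--Stokes equations, regularity has been deduced from weak-strong uniqueness in \cite{ABP}, and a related improvement step with exact smooth backgrounds is used for the five-dimensional stationary problem in \cite{liyu}.

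\medskip\noindent
{\bf Main results.}\quad
We assume throughout that
\begin{equation}\label{init}
 u_0\in L\log L(\Om)\setminus\{0\}\quad\mbox{and}\quad v_0\in W^{1,2}(\Om)\quad\mbox{are nonnegative.}
\end{equation}
Let $W^{2,2}_N(\Om)$ consist of the functions in $W^{2,2}(\Om)$ with vanishing normal derivative, and let $\Xi$ be the set of all $\xi\in C^\infty([0,\infty))$ for which $\xi'$ has bounded support.

\begin{defi}\label{def}
 Let $u$ and $v$ be nonnegative functions with
 \[
  \sqrt u\in L^2_{loc}([0,\infty);W^{1,2}(\Om))
  \qquad\mbox{and}\qquad
  v\in L^2_{loc}([0,\infty);W^{2,2}_N(\Om)),
 \]
 and set $(u,v)(\cdot,0):=(u_0,v_0)$. We call $(u,v)$ a {\em renormalized energy solution} of \eqref{0} if
 \begin{align}
  \iio\xi(u)\vp_t+\io\xi(u_0)\vp(\cdot,0)&=\iio(\na u+u\na v)\cdot\na\big(\xi'(u)\vp\big),\label{ru}\\
  -\iio v\vp_t-\io v_0\vp(\cdot,0)&=\iio(\Delta v-v+u)\vp\label{wv}
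 \end{align}
 for all $\xi\in\Xi$ and $\vp\in C_0^\infty(\bom\times[0,\infty))$, and if there is a null set $N\subset(0,\infty)$ such that
 \begin{equation}\label{ei}
  \io u(\cdot,t)=\io u_0
  \quad\mbox{and}\quad
  \F(t)+\int_s^t\D\le\F(s)
  \qquad\mbox{for all $s,t\in[0,\infty)\setminus N$ with $s<t$.}
 \end{equation}
 It is called a {\em weak energy solution} if in addition $u\na v\in L^1_{loc}(\bom\times[0,\infty);\R^n)$ and, for all such $\vp$,
 \begin{equation}\label{wu}
  \iio u\vp_t+\io u_0\vp(\cdot,0)=\iio(\na u+u\na v)\cdot\na\vp .
 \end{equation}
\end{defi}

\begin{theo}\label{theoA}
 Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume \eqref{init}. Then \eqref{0} has a renormalized energy solution which satisfies \eqref{mixed}. If $n\le6$, this solution is a weak energy solution.
\end{theo}

The second theorem applies to every renormalized energy solution, however it was obtained.

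\begin{theo}\label{theoB}
 Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume \eqref{init}. There are $\kappa=\kappa(\Om)>0$ and $C_0=C_0(\Om,\mu)>0$ such that with
 \[
  T:=C_0\ln\big(2+\F(0)\big),
 \]
 every renormalized energy solution of \eqref{0} has the following properties after modification on a null set. The functions $u$ and $v$ belong to $C^\infty(\bom\times[T,\infty))$, they satisfy the equations and boundary conditions in \eqref{0} classically for $t\ge T$, and with some $C>0$,
 \begin{equation}\label{conv}
  \|u(\cdot,t)-\mu\|_{C^1(\bom)}+\|v(\cdot,t)-\mu\|_{C^1(\bom)}\le Ce^{-\kappa t}
  \qquad\mbox{for all } t\ge T.
 \end{equation}
\end{theo}

Renormalized energy solutions also have the weak-strong uniqueness property (Corollary \ref{wsu}). We do not exclude singularities before the time $T$, and for $n\ge7$ we leave open whether the flux is integrable there.

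\section{Preliminaries}

We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$ and $\overline\psi:=\frac1{|\Om|}\io\psi$, fix $q:=4n$, and denote the Neumann heat semigroup on $\Om$ by $(e^{t\Delta})_{t\ge0}$. For $\eps\in(0,1)$ we consider
\begin{equation}\label{0eps}
 \left\{\begin{array}{ll}
 u_{\eps t}=\Delta\ue+\na\cdot\Je,\qquad v_{\eps t}=\Delta\ve-\ve+\fe,\qquad & x\in\Om,\ t>0,\\[1mm]
 \frac{\partial\ue}{\partial\nu}=\frac{\partial\ve}{\partial\nu}=0, & x\in\partial\Om,\ t>0,\\[1mm]
 \ue(\cdot,0)=e^{\eps\Delta}u_0,\qquad \ve(\cdot,0)=e^{\eps\Delta}v_0, & x\in\Om,
 \end{array}\right.
\end{equation}
where, with the same saturation as in \cite{LW},
\[
 \fe:=\frac{\ue}{1+\eps\ue}\qquad\mbox{and}\qquad\Je:=\frac{\ue}{(1+\eps\ue)^2}\na\ve .
\]

\begin{lem}\label{lem1}
 For each $\eps\in(0,1)$, \eqref{0eps} has a classical solution with $\ue>0$ and $\ve\ge0$ whose components lie in $C^0([0,\infty);W^{1,q}(\Om))\cap C^\infty(\bom\times(0,\infty))$.
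\end{lem}
\begin{proof}
 Amann's theory of triangular systems (\cite[Sections 14 and 15]{amann}) gives a maximal solution of this regularity, which is global unless $\|\ue\|_\infty+\|\ve\|_\infty$ becomes unbounded in finite time. The signs follow from the maximum principle. Since $0\le\fe\le\frac1\eps$, standard semigroup estimates bound $\ve$ in $W^{1,\infty}(\Om)$ on finite time intervals. Hence $|\Je|\le\frac1\eps|\na\ve|$ is bounded there, and by the variation-of-constants formula so is $\ue$.
\end{proof}

The regularization preserves the energy identity. We let $\F_\eps$ and $\D_\eps$ denote the quantities in \eqref{FD} evaluated at $(\ue,\ve)$.

\begin{lem}\label{lem2}
 For all $\eps\in(0,1)$ and $0\le s<t$ we have $\io\ue(\cdot,t)=\io u_0$ and
 \begin{equation}\label{2.1}
  \F_\eps(t)+\int_s^t\D_\eps=\F_\eps(s)\le\F(0).
 \end{equation}
 Moreover, for each $T>0$ there is $C(T)>0$ such that for all $\eps\in(0,1)$,
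 \begin{equation}\label{2.2}
  \sup_{t\in[0,T]}\|\ve(\cdot,t)\|_{W^{1,2}(\Om)}+\int_0^T\|\ve\|_{W^{2,2}(\Om)}^2+\ito\ue^{\frac{n+2}n}\le C(T).
 \end{equation}
\end{lem}
\begin{proof}
 Integrating the equations gives the mass identity and $\io\ve\le\max\{\io u_0,\io v_0\}$. Testing them by $\ln\ue$ and $-\Delta\ve$ gives
 \begin{align*}
  \frac d{dt}\io h(\ue|\mu)&=-4\io|\na\sqrt{\ue}|^2-\io\na\fe\cdot\na\ve,\\
  \frac12\frac d{dt}\io|\na\ve|^2&=-\io|\Delta\ve|^2-\io|\na\ve|^2+\io\na\fe\cdot\na\ve .
 \end{align*}
 This proves \eqref{2.1}, because the heat semigroup increases neither part of the energy. Elliptic regularity provides $c_1=c_1(\Om)>0$ with
 \begin{equation}\label{ell}
  \|D^2\psi\|_2\le c_1\|\Delta\psi\|_2\qquad\mbox{for all }\psi\in W^{2,2}_N(\Om),
 \end{equation}
 so the bounds for $\ve$ follow from Poincar\'e's inequality. The bound for $\ue$ results from the Gagliardo--Nirenberg inequality $\io|\psi|^{2+4/n}\le c_2\|\psi\|^2_{W^{1,2}(\Om)}\|\psi\|_2^{4/n}$ applied to $\psi=\sqrt{\ue}$.
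\end{proof}

\section{Weighted estimates for the flux}

Our goal is to control both factors on the right of
\begin{equation}\label{split}
 |\Je|\le\fe|\na\ve|=\Big\{\frac{\fe|\na\ve|^2}{(1+\ve)^2}\Big\}^{\frac12}\cdot\Big\{\fe(1+\ve)^2\Big\}^{\frac12}.
\end{equation}
The first one can be handled in every dimension.

\begin{lem}\label{lem3}
 There is $C=C(\Om)>0$ such that
 \begin{equation}\label{3.1}
  \iio\frac{\fe|\na\ve|^2}{(1+\ve)^2}\le C\F(0)\qquad\mbox{for all }\eps\in(0,1).
 \end{equation}
\end{lem}
\begin{proof}
 Let $z:=1+\ve\ge1$, so that $z_t=\Delta z-\ve+\fe$. Integrating by parts only in the contribution of $\Delta z$, we find
 \begin{align*}
  \frac d{dt}\io\frac{|\na z|^2}z
  &=-2\io\frac{|\Delta z|^2}z+\io\frac{|\na z|^2\Delta z}{z^2}
  -2\io\frac{|\na z|^2}z+\io\frac{\ve|\na z|^2}{z^2}\\
  &\quad+2\io\frac{\na\fe\cdot\na z}z-\io\frac{\fe|\na z|^2}{z^2}.
 \end{align*}
 The third and fourth terms have a nonpositive sum. Young's inequality in the second and fifth therefore gives
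 \begin{equation}\label{3.2}
  \frac d{dt}\io\frac{|\na z|^2}z+\frac12\io\frac{\fe|\na z|^2}{z^2}
  \le\frac18\io\frac{|\na z|^4}{z^3}+2\io\frac{|\na\fe|^2}{\fe}.
 \end{equation}
 Here $\frac{|\na\fe|^2}{\fe}=\frac{|\na\ue|^2}{\ue(1+\eps\ue)^3}\le4|\na\sqrt{\ue}|^2$. Furthermore,
 \begin{align*}
  \io\frac{|\na z|^4}{z^2}=-\io|\na z|^2\na z\cdot\na\frac1z
  &=\io\frac{|\na z|^2\Delta z+2\na z\cdot D^2z\na z}z\\
  &\le(2+\sqrt n)\Big\{\io\frac{|\na z|^4}{z^2}\Big\}^{\frac12}\|D^2z\|_2 .
 \end{align*}
 In view of $z\ge1$ and \eqref{ell}, the right side of \eqref{3.2} is thus at most $c_1\D_\eps$ with some $c_1=c_1(\Om)$. We integrate in time and use \eqref{2.1}.
\end{proof}

For the second factor we need an estimate that is localized in space and to large values of $\ve$. Given $T>0$, we set
\begin{equation}\label{lam}
 \lambda_\eps(x):=|\na\ve(x,T)|^2+\int_0^T\Big\{|D^2\ve|^2+\frac{\fe|\na\ve|^2}{(1+\ve)^2}\Big\}(x,t)\,dt,\qquad x\in\Om.
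\end{equation}
By Lemmas \ref{lem2} and \ref{lem3}, the family $(\lambda_\eps)_{\eps\in(0,1)}$ is bounded in $L^1(\Om)$.

\begin{lem}\label{lem4}
 Let $n\le6$. There is $\Gamma=\Gamma(\Om)>0$ such that for all $T>0$ and $\zeta\in C^1(\bom;[0,1])$ one can find $C(\zeta,T)>0$ with
 \begin{equation}\label{4.1}
  \ito\zeta^3\fe(\ve-K)_+^2\le\Gamma\Big\{\io\zeta^2\lambda_\eps\Big\}^{\frac32}+\frac{C(\zeta,T)}{\sqrt K}
  \qquad\mbox{for all $K\ge1$ and $\eps\in(0,1)$.}
 \end{equation}
\end{lem}
\begin{proof}
 In this proof the constants $c_i$ depend only on $\Om$, while $C$ may depend on everything except $K$ and $\eps$. Put
 \[
  w:=(\ve-K)_+,\qquad m:=\io\zeta^2\lambda_\eps,\qquad Y:=\max_{t\in[0,T]}\|\zeta w(\cdot,t)\|_3 .
 \]
 As $n\le6$, we have $W^{1,2}(\Om)\hookrightarrow L^3(\Om)$ and $W^{2,2}(\Om)\hookrightarrow L^6(\Om)$. By \eqref{2.2}, therefore, $\|w\|_3\le\|\ve\|_3\le C$ on $[0,T]$ and $\int_0^T(\|\na\ve\|_3^2+\|\ve\|_6^2)\le C$. Since $w\le\ve^2/K$ and $w^2\le\ve^3/K$, it follows that
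 \begin{equation}\label{4.2}
  \int_0^T\|w\|_3^2\le C\int_0^T\|w\|_3\le\frac CK
  \qquad\mbox{and}\qquad
  \|w(\cdot,T)\|_2^2\le\frac CK .
 \end{equation}
 Testing the equation for $\ve$ by $\zeta^3w^2$ shows that for all $t\in[0,T]$,
 \begin{equation}\label{4.3}
  \frac13\|\zeta w(\cdot,t)\|_3^3+\int_t^T\!\!\io\zeta^3\fe w^2=\frac13\|\zeta w(\cdot,T)\|_3^3+\int_t^Tg,
 \end{equation}
 where
 \[
  g:=2\io\zeta^3w|\na\ve|^2+3\io\zeta^2w^2\na\zeta\cdot\na\ve+\io\zeta^3w^2\ve .
 \]
 The inequalities of H\"older and Sobolev yield
 \[
  |g|\le2\|\zeta w\|_3\|\zeta\na\ve\|_3^2+C\|w\|_3^2\big(\|\na\ve\|_3+\|\ve\|_3\big)
  \le c_1Y\io\zeta^2|D^2\ve|^2+C\|w\|_3\big(1+\|\na\ve\|_3\big),
 \]
 whence $\int_0^T|g|\le c_1Ym+CK^{-1/2}$ by \eqref{4.2}. In the same way,
 \[
  \frac13\|\zeta w(\cdot,T)\|_3^3\le c_2m^{\frac32}+C\|w(\cdot,T)\|_2^3\le c_2m^{\frac32}+CK^{-\frac12}.
 \]
 The right side of \eqref{4.3} is thus at most $B:=c_1Ym+c_2m^{3/2}+CK^{-1/2}$. Both terms on its left are nonnegative, so $\frac13Y^3\le B$ and $\ito\zeta^3\fe w^2\le B$. Finally,
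 \[
  c_1Ym\le\frac16Y^3+c_3m^{\frac32}\le\frac B2+c_3m^{\frac32},
 \]
 which gives $B\le2(c_2+c_3)m^{3/2}+2CK^{-1/2}$ and hence \eqref{4.1}.
\end{proof}

\section{The limit $\eps\searrow0$. Global solvability}

Compactness does not require a bound for the full flux.

\begin{lem}\label{lem5}
 There are a sequence $\eps_j\searrow0$ and nonnegative functions $u,v$ such that for all $T>0$, as $\eps=\eps_j\searrow0$,
 \begin{align}
  &\ue\to u\quad\mbox{in }L^{\frac{n+1}n}(\Om\times(0,T)),
  &&\na\sqrt{\ue}\rightharpoonup\na\sqrt u\quad\mbox{in }L^2(\Om\times(0,T)),\label{5.1}\\
  &\ve\to v\quad\mbox{in }L^2((0,T);W^{1,2}(\Om)),
  &&\ve\rightharpoonup v\quad\mbox{in }L^2((0,T);W^{2,2}_N(\Om)),\label{5.2}
 \end{align}
 and $(\ue,\ve,\na\ve)\to(u,v,\na v)$ a.e.~in $\Om\times(0,\infty)$. The limit satisfies \eqref{mixed}, \eqref{wv} and \eqref{ei}.
\end{lem}
\begin{proof}
 We have $\frac{|\na\ue|}{1+\ue}\le|\na\sqrt{\ue}|$ and $\frac{|\Je|}{1+\ue}\le|\na\ve|$. Hence $\ln(1+\ue)$ is bounded in $L^2((0,T);W^{1,2}(\Om))$, and for $\psi\in W^{1,q}(\Om)\hookrightarrow L^\infty(\Om)$,
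 \[
  \Big|\io\psi\,\partial_t\ln(1+\ue)\Big|
  =\Big|\io\frac{\na\ue+\Je}{1+\ue}\cdot\Big(\na\psi-\frac{\psi\na\ue}{1+\ue}\Big)\Big|
  \le c_1(1+\D_\eps)\|\psi\|_{W^{1,q}(\Om)} .
 \]
 Also, $v_{\eps t}$ is bounded in $L^1(\Om\times(0,T))$. By Lemma \ref{lem2} and the Aubin--Lions lemma (\cite[Corollary 4]{simon}), $\ln(1+\ue)$ is relatively compact in $L^2(\Om\times(0,T))$, and $\ve$ in $L^2((0,T);W^{1,2}(\Om))$. A diagonal argument, the bounds of Lemma \ref{lem2} and Vitali's theorem give all stated convergences. They imply \eqref{wv}, and \eqref{mixed} follows from \eqref{3.1} by Fatou's lemma.

 Along a further subsequence, $\ue(\cdot,t)\to u(\cdot,t)$ in $L^{(n+1)/n}(\Om)$ and $\ve(\cdot,t)\to v(\cdot,t)$ in $W^{1,2}(\Om)$ for all $t>0$ outside a null set $N$. For these $t$ we have $\F_\eps(t)\to\F(t)$, so \eqref{ei} follows from Lemma \ref{lem2} by weak lower semicontinuity.
\end{proof}

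In \eqref{ru}, only the term quadratic in $\na u$ can produce a defect. As in \cite{fischer15}, this defect is small for slowly varying truncations, and a chain rule carries the smallness over to all $\xi$. We implement the chain rule by the time averaging of \cite{altluckhaus}.

\begin{lem}\label{lem6}
 The pair $(u,v)$ from Lemma \ref{lem5} satisfies \eqref{ru}.
\end{lem}
\begin{proof}
 Let $\RR_\xi(\vp)$ be the left side of \eqref{ru} minus its right side. We test the equation for $\ue$ by $\xi'(\ue)\vp$ and write $\na\ue=2\sqrt{\ue}\na\sqrt{\ue}$. Because $\xi'$ has bounded support, the functions $\xi'(\ue)\sqrt{\ue}$, $\xi'(\ue)\Je$ and $\xi''(\ue)\sqrt{\ue}\Je$ converge strongly in $L^2_{loc}(\bom\times[0,\infty))$. By \eqref{5.1}, all terms but the quadratic one thus tend to their expected limits, so that
 \[
  \RR_\xi(\vp)=\lim_{\eps=\eps_j\searrow0}\iio\xi''(\ue)|\na\ue|^2\vp-\iio\xi''(u)|\na u|^2\vp .
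 \]
 Together with \eqref{2.1}, this implies that
 \begin{equation}\label{6.1}
  |\RR_\xi(\vp)|\le2\F(0)\cdot\sup_{a\ge0}|a\xi''(a)|\cdot\|\vp\|_{L^\infty(\Om\times(0,\infty))}\qquad\mbox{for all }\xi\in\Xi.
 \end{equation}
 By approximation, \eqref{6.1} extends to all bounded $\vp\in W^{1,2}(\Om\times(0,\infty))$ that vanish for large $t$.

 Each $\xi\in\Xi$ is a difference of concave elements of $\Xi$, and each test function is a difference of nonnegative ones. We may therefore assume that $\xi$ is concave and $\vp\ge0$. Then $\RR_\xi(\vp)\le0$ by lower semicontinuity, applied to the weakly convergent functions $\sqrt{-\ue\xi''(\ue)\vp}\,\na\sqrt{\ue}$.

 For the opposite inequality, fix $M>0$ with $\xi'=0$ on $[M,\infty)$, and let $\eta>0$. Take a smooth $\omega:\R\to[0,1]$ with $\omega=1$ on $(-\infty,0]$, $\omega=0$ on $[2,\infty)$ and $|\omega'|\le1$. Define $\Theta\in\Xi$ by $\Theta(0)=0$ and $\Theta'(a)=\omega(\eta\ln\frac aM)$. Then
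 \[
  |a\Theta''(a)|\le\eta,\qquad\xi\circ\Theta=\xi,\qquad\xi'\circ\Theta=\xi'=\Theta'\xi'.
 \]
 Given a nonnegative $z\in C^\infty(\bom)$, let $y:=\Theta(u)$ for $t>0$, and let $y:=z$ and $\vp:=\vp(\cdot,0)$ for $t<0$. For $r>0$ set
 \[
  \psi_r(\cdot,t):=\frac1r\int_{t-r}^t\big(\xi'(y)\vp\big)(\cdot,s)\,ds,\qquad t\ge0 .
 \]
 This function is admissible in \eqref{6.1}, with $0\le\psi_r\le c_1:=\xi'(0)\sup\vp$ and $\psi_r(\cdot,0)=\xi'(z)\vp(\cdot,0)$. By concavity of $\xi$,
 \begin{align*}
  \iio y\,\partial_t\psi_r+\io z\psi_r(\cdot,0)
  &=\int_{-r}^\infty\!\io\frac{y(t)-y(t+r)}r\,\xi'(y(t))\vp(t)\\
  &\le\int_{-r}^\infty\!\io\frac{\xi(y(t))-\xi(y(t+r))}r\,\vp(t)\\
  &=\iio\xi(u)\frac{\vp(t)-\vp(t-r)}r+\io\xi(z)\vp(\cdot,0).
 \end{align*}
 As $r\searrow0$, the uniformly bounded functions $\psi_r$ converge to $\xi'(u)\vp$ in $L^2((0,\infty);W^{1,2}(\Om))$. Since $\Theta'\xi'=\xi'$, the spatial integral in $\RR_\Theta(\psi_r)$ hence tends to that in $\RR_\xi(\vp)$. Writing $y_0:=\Theta(u_0)$, we obtain from \eqref{6.1} that
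 \[
  -2c_1\F(0)\eta\le\limsup_{r\searrow0}\RR_\Theta(\psi_r)
  \le\RR_\xi(\vp)+\io\big\{\xi(z)+\xi'(z)(y_0-z)-\xi(y_0)\big\}\vp(\cdot,0).
 \]
 Letting $z\to y_0$ in $L^1(\Om)$ and then $\eta\searrow0$ gives $\RR_\xi(\vp)\ge0$.
\end{proof}

If $n\le6$, the superlinear power in \eqref{4.1} allows us to dispense with the renormalization.

\begin{lem}\label{lem7}
 If $n\le6$, then $u\na v\in L^1_{loc}(\bom\times[0,\infty);\R^n)$, and \eqref{wu} holds.
\end{lem}
\begin{proof}
 Fix $T>0$ and $K\ge1$, and let $Q:=\Om\times(0,T)$. For measurable $E\subset Q$, \eqref{split} and \eqref{3.1} give
 \begin{equation}\label{7.1}
  \iint_{E\cap\{\ve\le2K\}}|\Je|\le c_1(1+2K)\Big\{\iint_E\ue\Big\}^{\frac12}.
 \end{equation}
 Where $\ve>2K$ we have $1+\ve\le3(\ve-K)$. For $\zeta\in C^1(\bom;[0,1])$, \eqref{split} and Lemma \ref{lem4} thus show that
 \begin{equation}\label{7.2}
  \iint_{Q\cap\{\ve>2K\}}\zeta^3|\Je|
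  \le3\Big\{\io\zeta^2\lambda_\eps\Big\}^{\frac12}\cdot\bigg\{\Gamma\Big\{\io\zeta^2\lambda_\eps\Big\}^{\frac32}+\frac{C(\zeta,T)}{\sqrt K}\bigg\}^{\frac12}.
 \end{equation}
 Taking $K=1$ and $\zeta\equiv1$, we see that $(\Je)$ is bounded in $L^1(Q)$. Since $J_{\eps_j}\to u\na v$ a.e., Fatou's lemma gives $u\na v\in L^1(Q)$. Along a subsequence, in the weak-$\star$ sense of measures, $\lambda_\eps$ tends to a finite measure $\lambda$ on $\bom$, and $\Je-u\na v$ tends to a finite $\R^n$-valued measure $\mm$ on $\overline Q$. As $\na\ue\rightharpoonup\na u$ in $L^1(Q)$ by \eqref{5.1}, for all $\vp\in C_0^\infty(\bom\times[0,T))$ we get
 \begin{equation}\label{7.3}
  \iint_Qu\vp_t+\io u_0\vp(\cdot,0)=\iint_Q(\na u+u\na v)\cdot\na\vp+\int_{\overline Q}\na\vp\cdot d\mm .
 \end{equation}
 It remains to show that $\mm$ vanishes on $\bom\times[0,T)$.

 By \eqref{7.1}, \eqref{2.2} and Vitali's theorem, the integral of $|\Je-u\na v|$ over $Q\cap\{\ve\le2K\}$ tends to zero. The upper limit of $\iint_{Q\cap\{\ve>2K\}}u|\na v|$ is at most $\iint_{Q\cap\{v\ge2K\}}u|\na v|$. Using \eqref{7.2}, and letting first $\eps\searrow0$ and then $K\to\infty$, we infer that
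 \[
  \int_{\overline Q}\zeta^3\,d|\mm|\le3\sqrt\Gamma\,\Big\{\int_{\bom}\zeta^2\,d\lambda\Big\}^{\frac54}.
 \]
 Approximating characteristic functions by such $\zeta$ shows that
 \[
  \beta(E):=|\mm|(E\times[0,T])\le3\sqrt\Gamma\,\lambda(E)^{\frac54}
 \]
 for compact $E\subset\bom$, and by inner regularity for all Borel sets. Let $S$ be the at most countable set of atoms of $\lambda$. For any $\eta>0$ we can split $\bom\setminus S$ into finitely many Borel sets of $\lambda$-measure at most $\eta$. Summing over these gives $\beta(\bom\setminus S)\le3\sqrt\Gamma\eta^{1/4}\lambda(\bom)$, so $\mm$ is concentrated on $S\times[0,T]$.

 Now let $x_0\in S$, $i\in\{1,\dots,n\}$ and $\theta\in C_0^\infty([0,T))$, and let $\chi\in C_0^\infty(\R^n)$ satisfy $\chi(0)=1$. In \eqref{7.3} we choose
 \[
  \vp(x,t):=\theta(t)\,(x-x_0)_i\,\chi\Big(\frac{x-x_0}r\Big),\qquad r>0.
 \]
 As $r\searrow0$, both $\vp$ and $\vp_t$ tend to zero uniformly. The gradient $\na\vp$ remains bounded, equals $\theta(t)e_i$ at $x=x_0$, and tends to zero at every other point. Dominated convergence gives $\int_{\{x_0\}\times[0,T]}\theta\,d\mm_i=0$. Hence $\mm$ vanishes on $\{x_0\}\times[0,T)$ for each $x_0\in S$, and thus on $\bom\times[0,T)$.
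\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
 Combine Lemmas \ref{lem5}, \ref{lem6} and \ref{lem7}.
\end{proof}

\section{Eventual smoothness and large time behavior}

From now on $n\ge1$ is arbitrary, and $(u,v)$ is any renormalized energy solution. Let $G$ consist of $0$ and of those $t\in(0,\infty)\setminus N$ which are Lebesgue points of $(u,v):(0,\infty)\to(L^1(\Om))^2$ and at which $\sqrt{u(\cdot,t)}\in W^{1,2}(\Om)$ and $v(\cdot,t)\in W^{2,2}_N(\Om)$. Then $[0,\infty)\setminus G$ is a null set. Cutting off in time in \eqref{ru} and \eqref{wv}, for $s<t$ in $G$, $\xi\in\Xi$ and $\vp\in C^\infty(\bom\times[s,t])$ we obtain
\begin{align}
 \Big[\io\xi(u)\vp\Big]_s^t&=\int_s^t\!\!\io\Big\{\xi(u)\vp_t-(\na u+u\na v)\cdot\na\big(\xi'(u)\vp\big)\Big\},\label{ru2}\\
 \Big[\io v\vp\Big]_s^t&=\int_s^t\!\!\io\big\{v\vp_t+(\Delta v-v+u)\vp\big\}.\label{wv2}
\end{align}
Decay of the energy follows in the usual way.

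\begin{lem}\label{lem8}
 There is $\kappa=\kappa(\Om)\in(0,\frac12]$ such that
 \begin{equation}\label{8.1}
  \F(t)\le\F(0)e^{-4\kappa t}
  \quad\mbox{and}\quad
  \overline v(t)=\mu+(\overline{v_0}-\mu)e^{-t}
  \qquad\mbox{for all }t\in G.
 \end{equation}
\end{lem}
\begin{proof}
 The logarithmic Sobolev inequality on $\Om$ states that $\io h(\psi^2\,|\,\overline{\psi^2})\le c_1(\Om)\io|\na\psi|^2$ for $\psi\in W^{1,2}(\Om)\setminus\{0\}$. It gives $\D\ge4\kappa\F$ a.e.~with a suitable $\kappa$. Since $\F$ is nonincreasing on $G$, \eqref{ei} yields $(1+4\kappa(t-s))\F(t)\le\F(s)$ for $s<t$ in $G$. Applying this along finer and finer partitions proves the first claim. The second follows from \eqref{wv2} with $\vp=e^t$.
\end{proof}

For $L\ge1$ and $0\le s<T$, we call $(U,V)$ an {\em $L$-regular solution on $[s,T]$} if $U$ and $V$ belong to $C^0([s,T];C^1(\bom))\cap C^\infty(\bom\times(s,T])$, satisfy the equations and boundary conditions in \eqref{0} for $t\in(s,T]$, and obey
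\[
 \frac1L\le U\le L,\qquad|\na U|\le L,\qquad|\na V|\le L .
\]
The distance from $(u,v)$ to a pair $(U,V)$ at a given time will be measured by
\begin{align*}
 \HH[U,V]&:=\io h(u|U)+\frac12\io|\na(v-V)|^2,\\
 \E[U,V]&:=\HH[U,V]+\io\big|\na(\sqrt u-\sqrt U)\big|^2+\io|\Delta(v-V)|^2 .
\end{align*}
We shall use the elementary inequalities
\begin{equation}\label{hh}
 (\sqrt a-\sqrt b)^2\le h(a|b)\le\frac{(a-b)^2}b\qquad\mbox{for $a\ge0$ and $b>0$.}
\end{equation}

\begin{lem}\label{lem9}
 For each $L\ge1$ there is $C(L)>0$ such that if $s\in G$ and $(U,V)$ is an $L$-regular solution on $[s,T]$, then
 \begin{equation}\label{9.1}
  \HH[U,V](t)+\int_s^t\E[U,V]\le C(L)e^{C(L)(t-s)}\,\HH[U,V](s)\qquad\mbox{for all }t\in G\cap(s,T].
 \end{equation}
\end{lem}
\begin{proof}
 We omit the argument $[U,V]$; all constants $c_i$ depend only on $L$. Let $\ell:=\ln(LU)$ and $M:=e^2L$. Then $0\le\ell\le2\ln L$, $|\na\ell|\le L^2$ and
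 \begin{equation}\label{9.2}
  1\le u\le h(u|U)\qquad\mbox{wherever }u>M .
 \end{equation}
 Fix a concave $\xi\in\Xi$ with $\xi(a)=a$ for $a\le M$ and $\xi'=0$ on $[2M,\infty)$, and set
 \[
  H:=\HH+\io\big(u-\xi(u)\big)\ell .
 \]
 By \eqref{9.2} we have $\HH\le H\le(1+2\ln L)\HH$. Since $\io u$ and $\io U$ are constant in time, on $G\cap[s,T]$ we can write
 \begin{equation}\label{9.3}
  H=\F-\io\xi(u)\ell-\io\na v\cdot\na V+\frac12\io|\na V|^2+\mbox{const}.
 \end{equation}

 Let $s'<t$ lie in $G\cap(s,T]$. We use \eqref{ru2} with $\vp=\ell$, noting that
 \[
  \ell_t=\na\cdot(\na\ell+\na V)+\na\ell\cdot(\na\ell+\na V),
 \]
 and we use \eqref{wv2} with $\vp=-\Delta V$. After integrations by parts this gives
 \begin{align*}
  \Big[\io\xi(u)\ell\Big]_{s'}^t
  &=\int_{s'}^t\!\!\io\big(\xi(u)\na\ell-\xi'(u)\na u\big)\cdot(\na\ell+\na V)\\
  &\quad-\int_{s'}^t\!\!\io(\na u+u\na v)\cdot\big(\xi'(u)\na\ell+\xi''(u)\ell\na u\big),\\
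  \Big[\io\na v\cdot\na V\Big]_{s'}^t
  &=\int_{s'}^t\!\!\io\big\{-2\Delta v\Delta V-2\na v\cdot\na V+\na u\cdot\na V+\na U\cdot\na v\big\}.
 \end{align*}
 Moreover, $\frac12\frac d{dt}\io|\na V|^2=\io\{-|\Delta V|^2-|\na V|^2+\na U\cdot\na V\}$. With \eqref{ei} and \eqref{9.3}, these identities show that
 \begin{equation}\label{9.4}
  H(t)+\int_{s'}^t\!\!\io\big\{|\Delta(v-V)|^2+|\na(v-V)|^2+R\big\}\le H(s'),
 \end{equation}
 where
 \begin{align*}
  R&:=4|\na\sqrt u|^2+\big(\xi(u)\na\ell-\xi'(u)\na u\big)\cdot(\na\ell+\na V)\\
  &\qquad-(\na u+u\na v)\cdot\big(\xi'(u)\na\ell+\xi''(u)\ell\na u\big)+\na u\cdot\na V+\na U\cdot\na(v-V).
 \end{align*}
 We claim that almost everywhere,
 \begin{equation}\label{9.5}
  R\ge\big|\na(\sqrt u-\sqrt U)\big|^2-c_1h(u|U)-c_1|\na(v-V)|^2 .
 \end{equation}
 Where $u\le M$, we have $\xi(u)=u$, $\xi'(u)=1$ and $\xi''(u)=0$. Since $\na U=U\na\ell$, there
 \[
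  R=\big|2\na(\sqrt u-\sqrt U)-(\sqrt u-\sqrt U)\na\ell\big|^2-(u-U)\na\ell\cdot\na(v-V),
 \]
 and \eqref{9.5} follows from $|u-U|\le2\sqrt M|\sqrt u-\sqrt U|$, \eqref{hh} and Young's inequality. Where $u>M$, we drop the nonnegative term $-\xi''(u)\ell|\na u|^2$. As $\xi(u)$, $u\xi'(u)$ and $u^{3/2}\xi''(u)$ are bounded, we are left with
 \begin{align*}
  R&\ge4|\na\sqrt u|^2-c_2\big(\sqrt u+|\na v|\big)|\na\sqrt u|-c_2\big(1+|\na v|\big)\\
  &\ge\big|\na(\sqrt u-\sqrt U)\big|^2-c_3\big(1+u+|\na(v-V)|^2\big),
 \end{align*}
 so that here \eqref{9.5} follows from \eqref{9.2}.

 We now let $s'\searrow s$ within $G$. Time-independent test functions in \eqref{ru2} and \eqref{wv2} show that the bounded families $\xi(u(\cdot,s'))$ and $\na v(\cdot,s')$ converge weakly in $L^2(\Om)$ to $\xi(u(\cdot,s))$ and $\na v(\cdot,s)$. Since $\F(s')\le\F(s)$, and since $\ell$ and $\na V$ are continuous, \eqref{9.3} gives $\limsup H(s')\le H(s)$. From \eqref{9.4} and \eqref{9.5} we conclude that
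 \[
  \HH(t)+\int_s^t\E\le(1+2\ln L)\HH(s)+c_4\int_s^t\HH\qquad\mbox{for all }t\in G\cap(s,T],
 \]
 and Gronwall's lemma yields \eqref{9.1}.
\end{proof}

\begin{cor}\label{wsu}
 If $s\in G$ and $(U,V)$ is an $L$-regular solution on $[s,T]$ with $(U,V)(\cdot,s)=(u,v)(\cdot,s)$, then $(u,v)(\cdot,t)=(U,V)(\cdot,t)$ for all $t\in G\cap[s,T]$.
\end{cor}
\begin{proof}
 Lemma \ref{lem9} gives $u=U$ and $\na v=\na V$. The means $\overline v$ and $\overline V$ both solve $y'=\mu-y$, and they agree at time $s$.
\end{proof}

We next need a supply of regular solutions near $(\mu,\mu)$. Let $A$ be the Neumann realization of $-\Delta+1$ in $L^q(\Om)$, and consider the reflexive space
\[
 X:=D(A^{3/4})\times D(A),\qquad\|(a,b)\|_X:=\|A^{3/4}a\|_q+\|Ab\|_q .
\]
Since $\frac32-\frac nq>1$, we have $X\hookrightarrow(C^1(\bom))^2$ (\cite[Theorem 1.6.1]{henry}). We can thus fix $\rho>0$ such that
\begin{equation}\label{rho}
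 \|a\|_\infty+\|\na a\|_\infty+\|\na b\|_\infty\le\frac\mu2\qquad\mbox{whenever }\|(a,b)\|_X\le3\rho ,
\end{equation}
and we put $L:=\max\{2\mu,\frac2\mu\}$. In the next three lemmas, all constants depend only on $\Om$ and $\mu$. Because we shall restart infinitely often, it matters that the factor in \eqref{10.1} tends to $1$ as $t\searrow s$.

\begin{lem}\label{lem10}
 There is $\tau\in(0,1)$ such that for all $s\ge0$ and $W^0\in X$ with $\|W^0\|_X\le\rho$ there exists an $L$-regular solution $(U,V)$ on $[s,s+\tau]$ for which $W:=(U-\mu,V-\mu)$ satisfies $W(s)=W^0$ and
 \begin{equation}\label{10.1}
  \|W(t)\|_X\le\Big\{1+\Big(\frac{t-s}\tau\Big)^{\frac14}\Big\}\|W^0\|_X\qquad\mbox{for all }t\in[s,s+\tau].
 \end{equation}
\end{lem}
\begin{proof}
 We may take $s=0$. With $W^0=(a^0,b^0)$, we seek $W=(a,b)$ such that
 \[
  a(t)=e^{t\Delta}a^0+\int_0^te^{(t-r)\Delta}P(W(r))\,dr,
  \qquad
  b(t)=e^{-tA}b^0+\int_0^te^{-(t-r)A}a(r)\,dr,
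 \]
 where $P(a,b):=\na a\cdot\na b+(\mu+a)\Delta b$. The map $P:X\to L^q(\Om)$ vanishes at $0$ and is Lipschitz continuous on the ball of radius $2\rho$. For $t\in(0,1)$ we have
 \[
  \|A^{3/4}e^{t\Delta}\psi\|_q\le c_1t^{-\frac34}\|\psi\|_q
  \qquad\mbox{and}\qquad
  \|Ae^{-tA}\psi\|_q\le c_1t^{-\frac14}\|A^{3/4}\psi\|_q .
 \]
 The pair of integrals therefore defines a map from the ball of radius $2\rho$ in $C^0([0,t];X)$ to $C^0([0,t];X)$ which vanishes at $0$ and has Lipschitz constant at most $c_2t^{1/4}$. Both semigroups are contractions on $L^q(\Om)$ and commute with powers of $A$, so the remaining terms have norm at most $\|W^0\|_X$.

 We choose $\tau\in(0,1)$ with $c_2\tau^{1/4}\le\frac12$. Banach's theorem then gives a solution in the closed ball of radius $2\|W^0\|_X$ in $C^0([0,\tau];X)$. It satisfies $\|W(t)\|_X\le(1+2c_2t^{1/4})\|W^0\|_X$, which implies \eqref{10.1}. Linear parabolic regularity theory, applied alternately to the two equations, shows that it is smooth for $t>0$. The required pointwise bounds follow from \eqref{rho}.
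\end{proof}

The following correction step is the source of the superlinear gain.

\begin{lem}\label{lem11}
 There are $\delta_\star\in(0,1)$ and $C>0$ with the following property. Let $t\in G\setminus\{0\}$ and $\delta\in(0,\delta_\star]$, and let $U,V$ be functions on $\Om$ with $\|(U-\mu,V-\mu)\|_X\le2\rho$ and $\E[U,V](t)\le\delta$. Then there is $(a,b)\in X$ such that
 \begin{equation}\label{11.1}
  \|(a,b)\|_X\le C\delta^{\frac14}\le\rho
  \qquad\mbox{and}\qquad
  \HH[U+a,V+b](t)\le C\delta^{\frac{n+5}{n+4}} .
 \end{equation}
\end{lem}
\begin{proof}
 With $u$ and $v$ evaluated at time $t$, let
 \[
  \psi:=\sqrt u-\sqrt U,\qquad\phi:=2\sqrt U\psi,\qquad g:=v-V-\overline{(v-V)} .
 \]
 Then $u=U+\phi+\psi^2$ and $g\in W^{2,2}_N(\Om)$. By \eqref{hh}, \eqref{rho} and Poincar\'e's inequality,
 \begin{equation}\label{11.2}
  \|\psi\|^2_{W^{1,2}(\Om)}+\|\phi\|^2_{W^{1,2}(\Om)}+\|g\|_2^2+\|\Delta g\|_2^2\le c_1\delta .
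 \end{equation}
 We set $\sigma:=\delta^{1/(n+4)}$, $a:=e^{\sigma\Delta}\phi$ and $b:=e^{\sigma\Delta}g$. The $L^2$-$L^q$ smoothing estimate for the heat semigroup gives
 \[
  \|(a,b)\|_X\le c_2\sigma^{-1-\frac n4}\big(\|\phi\|_2+\|g\|_2\big)\le c_3\delta^{\frac14}.
 \]
 We fix $\delta_\star\in(0,1)$ with $c_3\delta_\star^{1/4}\le\rho$, so that $\frac\mu2\le U+a\le\frac{3\mu}2$ by \eqref{rho}. Expanding in Neumann eigenfunctions and using $(1-e^{-r})^2\le r$ for $r\ge0$, we also see that
 \begin{equation}\label{11.3}
  \|\phi-a\|_2^2+\|\na(g-b)\|_2^2\le\sigma\big(\|\na\phi\|_2^2+\|\Delta g\|_2^2\big)\le c_1\sigma\delta .
 \end{equation}

 Let $p:=1+\frac1n$. By \eqref{hh} and the growth of $h$, we have $h(y|z)\le c_4\min\{|y-z|^2,|y-z|^p\}$ for all $y\ge0$ and $z\in[\frac\mu2,\frac{3\mu}2]$. Since $|u-(U+a)|\le2\max\{|\phi-a|,\psi^2\}$, this implies
 \[
  h(u|U+a)\le4c_4\big(|\phi-a|^2+|\psi|^{2p}\big).
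 \]
 In view of \eqref{11.2}, \eqref{11.3} and $W^{1,2}(\Om)\hookrightarrow L^{2p}(\Om)$, we obtain
 \[
  \HH[U+a,V+b](t)\le c_5\big(\sigma\delta+\delta^p\big)\le2c_5\delta^{\frac{n+5}{n+4}} .\qedhere
 \]
\end{proof}

Iterating this step turns smallness of the energy into smallness in $X$ after a fixed delay.

\begin{lem}\label{lem12}
 There are $\eta_\star>0$ and $C>0$ such that if $\eta\in(0,\eta_\star]$ and $t_0\in G$ satisfy $\F(t_0)\le\eta$, then for all $t\in G\cap[t_0+\frac\tau2,t_0+\tau]$ the pair $(u-\mu,v-\overline v)(\cdot,t)$ belongs to $X$, and
 \begin{equation}\label{12.1}
  \|(u-\mu,v-\overline v)(\cdot,t)\|_X\le C\eta^{\frac14}\le\rho .
 \end{equation}
\end{lem}
\begin{proof}
 Let $c_1:=C(L)e^{C(L)}$ with $C(L)$ from Lemma \ref{lem9}, let $c_2:=4c_1/\tau$, and let $c_3$ be the constant in Lemma \ref{lem11}. We put
 \[
  \delta_j:=c_2\eta\,2^{-(n+4)j}
  \qquad\mbox{and}\qquad
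  c_4:=c_3c_2^{\frac14}\cdot\prod_{j\ge0}\big(1+2^{-j/4}\big)\cdot\sum_{j\ge0}2^{-(n+4)j/4},
 \]
 and choose $\eta_\star>0$ so small that
 \begin{equation}\label{12.2}
  c_2\eta_\star\le\delta_\star,\qquad
  c_3c_2^{\frac{n+5}{n+4}}\eta_\star^{\frac1{n+4}}\le2^{-(n+5)},\qquad
  4c_4\eta_\star^{\frac14}\le\rho .
 \end{equation}
 The numbers defined by $r_0:=0$ and $r_{j+1}:=(1+2^{-j/4})r_j+c_3\delta_j^{1/4}$ then satisfy $r_j\le c_4\eta^{1/4}\le\rho$.

 We construct times $t_j\in G$ with $t_j<t_{j+1}<t_j+2^{-j-2}\tau$, and solutions $(U_j,V_j)=(\mu,\mu)+W_j$ on $[t_j,t_j+\tau]$ as in Lemma \ref{lem10}, such that
 \begin{equation}\label{12.3}
  \|W_j(t_j)\|_X\le r_j\qquad\mbox{and}\qquad\HH[U_j,V_j](t_j)\le2^{-(n+5)j}\eta .
 \end{equation}
 For $j=0$ we take $W_0\equiv0$. If \eqref{12.3} holds for some $j$, then Lemma \ref{lem9} gives
 \[
  \int_{t_j}^{t_j+2^{-j-2}\tau}\E[U_j,V_j]\le c_12^{-(n+5)j}\eta=2^{-j-2}\tau\cdot\delta_j .
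 \]
 Hence there is $t_{j+1}\in G\cap(t_j,t_j+2^{-j-2}\tau)$ with $\E[U_j,V_j](t_{j+1})\le\delta_j$, and \eqref{10.1} ensures that
 \[
  \|W_j(t_{j+1})\|_X\le(1+2^{-j/4})r_j\le2\rho .
 \]
 Let $(a,b)$ be the correction given by Lemma \ref{lem11} at time $t_{j+1}$ with $\delta=\delta_j$. Then $W_j(t_{j+1})+(a,b)$ has norm at most $r_{j+1}\le\rho$, and we let $W_{j+1}$ be the solution from Lemma \ref{lem10} that starts from this state at time $t_{j+1}$. By \eqref{11.1} and \eqref{12.2},
 \[
  \HH[U_{j+1},V_{j+1}](t_{j+1})\le c_3(c_2\eta)^{\frac{n+5}{n+4}}2^{-(n+5)j}\le2^{-(n+5)(j+1)}\eta ,
 \]
 which completes the induction.

 Now let $t\in G\cap[t_0+\frac\tau2,t_0+\tau]$. Since $t_0\le t_j<t_0+\frac\tau2$, we have $t\in(t_j,t_j+\tau]$ for every $j$. Lemma \ref{lem9} and \eqref{12.3} show that $\HH[U_j,V_j](t)\to0$ as $j\to\infty$. By \eqref{hh} and Poincar\'e's inequality, therefore,
 \[
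  (U_j-\mu,V_j-\overline{V_j})(\cdot,t)\to(u-\mu,v-\overline v)(\cdot,t)\qquad\mbox{in }(L^1(\Om))^2 .
 \]
 Every $b\in D(A)$ satisfies $A(b-\overline b)=Ab-\overline{Ab}$, so the $X$-norm of the left side is at most $2\|W_j(t)\|_X\le4c_4\eta^{1/4}$. As $X$ is reflexive, the limit belongs to $X$ and obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
 Take $\kappa$ from Lemma \ref{lem8}, and let $\eta(t):=(2+\F(0))e^{-4\kappa(t-1)}$. If $C_0=C_0(\Om,\mu)$ is large enough, then $T=C_0\ln(2+\F(0))$ satisfies $T\ge2$ and $\eta(T-1)\le\eta_\star$.

 Given $s\in G$ with $s\ge T-1$, pick $t_0\in G\cap[s-\tau,s-\frac\tau2]$. Then $\F(t_0)\le\eta(s)\le\eta_\star$ by \eqref{8.1}, and Lemma \ref{lem12} gives
 \begin{equation}\label{fin}
  \|(u-\mu,v-\overline v)(\cdot,s)\|_X\le c_1\eta(s)^{\frac14}\le\rho .
 \end{equation}
 Let $(U,V)$ be the solution from Lemma \ref{lem10} with $W^0=(u-\mu,v-\overline v)(\cdot,s)$. Then
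 \[
  \big(U,\ V+(\overline v(s)-\mu)e^{-(t-s)}\big)
 \]
 is an $L$-regular solution on $[s,s+\tau]$ which equals $(u,v)$ at time $s$. By Corollary \ref{wsu} it equals $(u,v)$ at all times in $G\cap[s,s+\tau]$. These intervals $(s,s+\tau)$ cover $(T-1,\infty)$, so $(u,v)$ agrees a.e.~with a smooth classical solution on $\bom\times(T-1,\infty)$.

 Finally, \eqref{fin}, the embedding $X\hookrightarrow(C^1(\bom))^2$ and the formula for $\overline v$ in \eqref{8.1} give \eqref{conv} for $t\in G\cap[T,\infty)$, and by continuity for all $t\ge T$.
\end{proof}

\end{document}
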